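\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\llog}{\mathrm{LL}\,}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand*{\Ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\title{The LIL for exchangeable arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the dissociated exchangeable, and more generally contractable, arrays of dimension $d$ whose partial sums are almost surely $O(n^{d/2}(\log\log n)^{r/2})$, and we identify the limit set. It follows that every square integrable dissociated exchangeable array, however degenerate, obeys an exact law of the iterated logarithm. The main tool is a Gaussian approximation whose error depends on the array only through a few conditional moments.
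\end{abstract}

\section{Introduction}

A random array indexed by $d$-tuples of distinct integers is jointly exchangeable if its law does not change when the integers are permuted. Its partial sums include $U$-statistics, subgraph counts in graphs sampled from a graphon, multilinear forms in the entries of a Wigner matrix and averages of dyadic data. The law of large numbers and the central limit theorem for such sums go back to \cite{Sil,EW}. In many natural examples the array is degenerate, that is, the variance in the central limit theorem vanishes. For arrays generated by variables attached to vertices and edges, Janson and Nowicki \cite{JN} showed that a smaller normalization then leads to a Gaussian chaos, whose degree is a number of connected components. The degenerate case continues to be studied, mostly in connection with random graphs and inference for networks \cite{KR,Zh,BCJ,LM}.

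Much less is known about the law of the iterated logarithm (LIL). It was proved with the nondegenerate normalization $n^{d-1/2}(\log\log n)^{1/2}$ by Scott and Huggins \cite{SH}, and under a second moment alone by Davezies, D'Haultf{\oe}uille and Guyonvarch \cite{DDG}. For a degenerate array these theorems give the limit zero. Ferber, Montealegre and Vu \cite{FMV} obtained the LIL for subgraph counts in the binomial random graph, and asked which other central limit theorems for random graphs and hypergraphs have such a counterpart. Degeneracy has been treated systematically for $U$-statistics with symmetric kernels. There the LIL was proved under a second moment in \cite{De,AG}, and this assumption was shown not to be necessary in \cite{GZ}. Necessary and sufficient conditions were found in \cite{GKLZ} for $d=2$, in \cite{AL1} for all $d$, and in \cite{AL2} for kernels with values in a Hilbert space. We know of no result giving the order of the almost sure fluctuations of a general degenerate array, even a bounded one.

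Here we solve this problem for real arrays of any dimension. For each $r\ge1$ we find necessary and sufficient conditions for the partial sums to be $O(n^{d/2}(\log\log n)^{r/2})$ almost surely. We assume no integrability, and instead of exchangeability we only require that the law be preserved by passing to subsequences, so sums over increasing tuples with nonsymmetric kernels are included. We then determine the limit set. For square integrable exchangeable arrays this gives the normalization and the constants at every level of degeneracy. In contrast with $U$-statistics, the power of $\log\log n$ is not determined by the power of $n$. At the intermediate levels of degeneracy we do not look for conditions weaker than the second moment.

Section \ref{sec:gauss} contains the Gaussian approximation (Theorem \ref{thm:gauss}), on which everything else rests. The characterization (Theorem \ref{thm:lil}) is stated in Section \ref{sec:lil} and proved in the next three sections. The proof uses a truncation adapted from \cite{GKLZ,AL1,AL2} and the moment estimates for Gaussian chaoses from \cite{La}. The last section describes the limit set and ends with the LIL for all square integrable exchangeable arrays (Theorem \ref{thm:all}).

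\section{Notation}

We put $[n]=\{1,\ldots,n\}$ and $\llog x=\log\log(x\vee e^e)$. The family of partitions of a finite set $V$ is $\cP_V$, and $\cP_d=\cP_{[d]}$. The symbol $L_d$ stands for a constant which depends on $d$ alone and may change from line to line.

Let $\xi_A$, where $A$ runs over the nonempty finite subsets of $\N$, be independent and uniform on $[0,1]$, and let $\F_V=\sigma(\xi_A\colon A\subseteq V)$. If $g$ is $\F_V$-measurable and $\ii=(i_v)_{v\in V}$ is an injection of $V$ into $\N$, then $g[\ii]$ is obtained from $g$ by substituting $\xi_{\ii(A)}$ for each $\xi_A$. For a set $e$ with $\#e=\#V$ we write $g[e]=g[\ii]$, where $\ii\colon V\to e$ is increasing. A \emph{kernel} of order $d$ is a real $\F_{[d]}$-measurable variable $f$. It is \emph{symmetric} if $f[\ii]=f$ for all permutations $\ii$ of $[d]$. For a finite family $\cE$ of $d$-element sets and a finite set $V$ let
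\[
S_\cE(f)=\sum_{e\in\cE}f[e],\qquad S(V)=\sum_{e\subseteq V,\ \#e=d}f[e],\qquad S_n=S_n(f)=S([n]).
\]

An array is \emph{dissociated} if its restrictions to disjoint sets of integers are independent, and \emph{contractable} if its law is preserved by increasing maps of $\N$. By the representation theorems of Aldous, Hoover and Kallenberg \cite[Chapter 7]{Ka}, the dissociated contractable arrays indexed by $d$-element sets are, in law, exactly the arrays $(f[e])_e$. The dissociated jointly exchangeable ones are the arrays $(f[\ii])_\ii$, and their sums over all injections $\ii\colon[d]\to[n]$ have the form $S_n$ for a symmetric kernel. Arrays which are not dissociated are mixtures of dissociated ones. We therefore state all results in terms of kernels. The $U$-statistics correspond to kernels depending only on $\xi_{\{1\}},\ldots,\xi_{\{d\}}$.

For $Q\subseteq\N$ let $\E^Q$ denote integration over all $\xi_A$ with $A\cap Q\ne\emptyset$. An integrable $\F_V$-measurable variable $g$ is \emph{canonical} (on $V$) if $\E^{\{v\}}g=0$ for all $v\in V$. The operator $\Pi=\prod_{v\in V}(\mathrm{Id}-\E^{\{v\}})$ projects onto the canonical variables, and in $L^2$ it is an orthogonal projection. If $g$ is a canonical kernel, then $\sum_{e\in\cE,\,e\subseteq[n]}g[e]$ is a martingale in $n$. For $I\subseteq V$ we define
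\[
\sigma_I(g)=\big(\E[g^2\,|\,\F_I]\big)^{1/2},\qquad
\Delta_n(g)=\sum_{\emptyset\ne I\subseteq V}n^{-\#I}\,\E\sigma_I(g)^4 .
\]
By the Jensen and Minkowski inequalities, integrating $g$ over some of the variables does not increase $\|\sigma_I(g)\|_q$ for $q\ge1$. In particular $\|\sigma_I(\Pi g)\|_q\le2^{\#V}\|\sigma_I(g)\|_q$.

A \emph{hypergraph} is a finite family $\G$ of nonempty finite sets, called edges. Let $H_\G$ be the space of square integrable functions of $(\xi_A)_{A\in\G}$ which have mean zero in each of these variables. The Hoeffding decomposition represents $L^2(\F_V)$ as the orthogonal sum of the $H_\G$ with $\bigcup\G\subseteq V$. The canonical variables correspond to $\bigcup\G=V$, and we denote their space by $L_0^2(V)$. Let $H_B$ be the sum of the $H_\G$ over connected $\G$ with $\bigcup\G=B$. Sorting hypergraphs by their components, as in \cite{JN}, gives
\begin{equation}\label{eq:dec}
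L_0^2(V)=\bigoplus_{\pi\in\cP_V}\ \bigotimes_{B\in\pi}H_B ,
\end{equation}
where the tensor product is realized by multiplication. We write $g_\G$ and $g_\pi$ for the components of $g$ in these two decompositions.

Finally, a kernel is \emph{simple} if it depends only on finitely many binary digits of its arguments. Conditioning on the first digits approximates any $f\in L^2$ by simple kernels. This operation preserves each $H_\G$ and increases neither $\|f\|_2$ nor $\Delta_n(f)$.

\section{Gaussian approximation of canonical sums}\label{sec:gauss}

We start with three moment bounds. The standard facts on symmetrization and hypercontractivity used below can be found in \cite{dlPG}.

\begin{lemma}\label{lem:mom}
Let $g$ be a canonical kernel of order $d$, let $\cE$ be a family of $d$-element subsets of $[n]$ and let $I\subseteq[d]$. Whenever the right-hand sides are finite,
\begin{align}
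\E|S_\cE(g)|&\le n^{(d+\#I)/2}\,\E\sigma_I(g),\label{eq:m1}\\
\E S_\cE(g)^2&=\#\cE\,\|g\|_2^2,\label{eq:m2}\\
\E S_\cE(g)^4&\le L_d\big((\#\cE)^2\|g\|_2^4+\#\cE\,n^d\Delta_n(g)\big).\label{eq:m4}
\end{align}
\end{lemma}

\begin{proof}
Group the sets $e=\{i_1<\dots<i_d\}$ according to $A=\{i_v\colon v\in I\}$. There are at most $n^{\#I}$ groups, each with at most $n^{d-\#I}$ members. Within a group the terms are conditionally orthogonal given $\F_A$, and their conditional second moments equal $\sigma_I(g)^2[A]$. This gives (\ref{eq:m1}), and for $I=\emptyset$ also (\ref{eq:m2}).

Colour the points of $[n]$ independently and uniformly with $d$ colours, and let $\cE'$ consist of the sets in $\cE$ which contain all colours. Then $S_\cE(g)$ is $d^d/d!$ times the average of $S_{\cE'}(g)$. Fix the colouring and a colour, and condition on the variables which do not meet this colour. The parts of $S_{\cE'}(g)$ belonging to different points of the colour are then independent and centred. Symmetrizing in each colour in turn and using the Khintchine inequality for Rademacher chaoses, we get
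\[
\E S_\cE(g)^4\le L_d\sum_{e,e'\in\cE}\E g[e]^2g[e']^2 .
\]
Disjoint pairs contribute at most $(\#\cE)^2\|g\|_2^4$. There are at most $L_d\#\cE\,n^{d-j}$ pairs with $\#(e\cap e')=j\ge1$. For such a pair the two factors are independent given $\F_{e\cap e'}$, so the expectation is at most $\max_{\#I=j}\E\sigma_I(g)^4$.
\end{proof}

\begin{defi}
Let $W_B$, for nonempty finite $B\subset\N$, be independent isonormal Gaussian processes on the spaces $H_B$. We denote by $\Gamma$ the linear isometry defined on $\bigoplus_VL_0^2(V)$, through (\ref{eq:dec}), by
\[
\Gamma\Big(\prod_{B\in\pi}h_B\Big)=\prod_{B\in\pi}W_B(h_B),\qquad h_B\in H_B .
\]
Given $N\ge1$, let $Q_v=\{(v-1)N+1,\ldots,vN\}$, and for $g\in L_0^2(V)$ put
\[
T_N(g)=N^{-\#V/2}\sum_{\ii\in\prod_{v\in V}Q_v}g[\ii].
\]
The same formula defines $T_N(f)$ for an arbitrary kernel $f$.
\end{defi}

Like $\Gamma$, the map $T_N$ is an isometry, and it is multiplicative on variables living on disjoint sets. The next theorem says that the two maps are close in law. What matters for the LIL is that the bound is a power of $\Delta_N(f)$, with a constant that does not depend on $f$.

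\begin{theorem}\label{thm:gauss}
Let $f$ be a canonical kernel of order $d$ with $\|f\|_2\le1$, and let $m\ge d$, $N\ge1$ and $0<\delta\le1$. The vectors $(T_N(f[V]))_V$ and $(\Gamma(f[V]))_V$, indexed by the $d$-element subsets of $[m]$, can be coupled so that
\[
\p\Big(\max_V\big|T_N(f[V])-\Gamma(f[V])\big|>\delta\Big)\le L_d\,m^{3d+1}\delta^{-3}\Delta_N(f)^{1/2}.
\]
\end{theorem}

\begin{proof}
Write $T=T_N$ and $\Delta=\Delta_N(f)$. For $0\le s\le m$ define a linear isometry $T^{(s)}$ on each $L_0^2(V)$, $V\subseteq[m]$, by
\[
T^{(s)}\Big(\prod_{B\in\pi}h_B\Big)=\prod_{\min B\le s}W_B(h_B)\prod_{\min B>s}T(h_B),
\]
and let $X^{(s)}=(T^{(s)}(f[V]))_V$. We have to couple $X^{(0)}$ with $X^{(m)}$. Let $\Phi$ be a bounded smooth function whose partial derivatives of orders one to three are bounded by $1$. We will show that for $s\in[m]$,
\begin{equation}\label{eq:hybrid}
|\E\Phi(X^{(s-1)})-\E\Phi(X^{(s)})|\le L_d\,m^{3d}\Delta^{1/2}.
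\end{equation}
This suffices. Indeed, let $F$ be a closed set and $F^\delta$ its closed $\delta$-neighbourhood in the maximum norm. Convolve the indicator of $F^{\delta/2}$ with a product of smooth densities on $[-\delta/2,\delta/2]$, obtained by scaling a fixed one. The result lies between $\Ind{F}$ and $\Ind{F^\delta}$, and its partial derivatives of orders up to three are bounded by a universal multiple of $\delta^{-3}$. Hence
\[
\p(X^{(0)}\in F)\le\p(X^{(m)}\in F^\delta)+L_d\,m^{3d+1}\delta^{-3}\Delta^{1/2},
\]
and Strassen's theorem \cite{Str} provides the coupling. In the proof of (\ref{eq:hybrid}) we may assume that $f$ is simple, so that all tensors below are finite sums of products.

\paragraph{Step 1.} Fix $s$. Let $\mathcal A$ be generated by the $W_B$ with $\min B<s$ and the $\xi_A$ with $A\cap Q_s=\emptyset$. Expand each $f[V]$ into its components $f[V]_\G$. If $s$ is not the smallest point of a connected component of $\G$, then $T^{(s-1)}$ and $T^{(s)}$ take the same $\mathcal A$-measurable value on $f[V]_\G$. Call the remaining terms \emph{active}.

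For an active term let $B$ be the vertex set of the component of $s$, and let $U$ be the union of the components whose smallest point is at least $s$. Apply the processes $W$ to the other components, and from now on let $\G$ denote only the part of the hypergraph inside $U$. We obtain a random element $g$ of $H_\G$, independent of all $\xi_A$. Applying $T$ to the factors of $g$ which live on $U\setminus B$ gives a random element $\Psi$ of $H_B$. It is $\mathcal A$-measurable and does not depend on the $\xi_A$ meeting $\bigcup_{v\in B}Q_v$. The values of $T^{(s-1)}$ and $T^{(s)}$ on our term are, respectively,
\[
Y=T(g)=T(\Psi)\qquad\text{and}\qquad Y^*=W_B(\Psi).
\]

For $v\in U$ split the sum $T(g)$ according to the value $i$ of $i_v$, and write $Y=N^{-1/2}\sum_{i\in Q_v}Y_{v,i}$. We claim that
\begin{equation}\label{eq:slice}
\E Y_{v,i}^2\le1,\qquad \E Y_{v,i}^4\le L_dN\Delta .
\end{equation}
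The first bound follows from orthogonality. For the second one, condition on the processes $W$ and apply (\ref{eq:m4}) in order $\#U$, with $\#\cE=N^{\#U-1}$ and $n=N\#U$. Since $\|g\|_2^4\le N\Delta_N(g)$, the conditional fourth moment is at most $L_dN\Delta_N(g)$. For $I\subseteq U$, the Minkowski inequality and Gaussian hypercontractivity give
\[
\E_W\sigma_I(g)^4\le L_d\big(\E_W\sigma_I(g)^2\big)^2 .
\]
Here $\E_W\sigma_I(g)^2$ is $\sigma_I^2$ of the Hoeffding component of $f[V]$ we started from. That component is a signed sum of at most $L_d$ partial integrals of $f[V]$. Thus $\E_W\Delta_N(g)\le L_d\Delta$, which proves (\ref{eq:slice}).

\paragraph{Step 2.} Take two active terms, possibly equal and possibly coming from different sets $V$, and mark the objects attached to the second one with a prime. We claim that
\begin{equation}\label{eq:cov}
\big\|\E[YY'\,|\,\mathcal A]-\E[Y^*Y'^*\,|\,\mathcal A]\big\|_2\le L_d\Delta^{1/2}.
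\end{equation}
For $R\subseteq[m]$ let $\E_R$ denote $\E^Q$ with $Q=\bigcup_{v\in R}Q_v$. The first conditional expectation in (\ref{eq:cov}) is $\E_{\{s\}}(YY')$. We enlarge the set $R=\{s\}$ one point at a time.

Suppose that $v\notin R$ and that some edge $A\in\G\cup\G'$ contains $v$ and meets $R$. The operator $\E_R$ integrates out the variables attached to this edge. Therefore $\E_R(g[\ii]g'[\ii'])=0$ unless $A\in\G\cap\G'$ and $\ii(A)=\ii'(A)$, and the latter forces $i_v=i'_v$. So either $\E_R(YY')=0=\E_{R\cup\{v\}}(YY')$, or $v\in U\cap U'$ and
\[
\E_R(YY')=\frac1N\sum_{i\in Q_v}\E_R(Y_{v,i}Y'_{v,i}).
\]
Among the variables meeting $Q_v$, the $i$-th summand involves only those which meet $Q_v$ exactly in $\{i\}$. The summands are thus independent given $W$ and the variables not meeting $Q_v$. In both cases (\ref{eq:slice}) yields
\[
\|\E_R(YY')-\E_{R\cup\{v\}}(YY')\|_2^2\le N^{-1}\cdot L_dN\Delta=L_d\Delta .
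\]

After at most $2d$ steps, $R$ is the vertex set of the component of $s$ in $\G\cup\G'$. It remains to see that then $\E_R(YY')=\E[Y^*Y'^*\,|\,\mathcal A]$. If the components of $s$ in $\G$ and $\G'$ are the same hypergraph, then $R=B=B'$ and both sides equal $\langle\Psi,\Psi'\rangle$. Otherwise some edge inside $R$ belongs to only one of $\G,\G'$, and the left-hand side is zero. So is the right-hand side, because either $B\ne B'$, or $\Psi$ and $\Psi'$ lie in orthogonal subspaces of $H_B$. This proves (\ref{eq:cov}).

\paragraph{Step 3.} Summing the active terms in each coordinate, we write
\[
X^{(s-1)}=X+N^{-1/2}\sum_{i\in Q_s}Z_i,\qquad X^{(s)}=X+Z^*,
\]
with $X$ being $\mathcal A$-measurable. Given $\mathcal A$, the vectors $Z_i$ are i.i.d.\ and centred, and $Z^*$ is a centred Gaussian vector. There are at most $m^d$ coordinates. By (\ref{eq:slice}) and the Schwarz inequality, every coordinate of $Z_i$ has third absolute moment at most $L_d(N\Delta)^{1/2}$. Lindeberg's method, applied given $\mathcal A$, therefore replaces the $Z_i$ by Gaussian vectors with the same conditional covariance, at a total expected cost of at most $L_dm^{3d}\Delta^{1/2}$. For two centred Gaussian vectors, the expectations of $\Phi(X+\cdot)$ differ by at most the sum of the absolute differences of their covariances. By (\ref{eq:cov}) the mean of this sum is at most $L_dm^{2d}\Delta^{1/2}$, and (\ref{eq:hybrid}) follows.
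\end{proof}

The size of the Gaussian model is described by the following norms.

\begin{defi}\label{def:norm}
For a square integrable kernel $g$ of order $d$, $\J\in\cP_d$ and $p\ge2$, let
\[
\|g\|_\J=\sup\Big\{\E\, g\prod_{J\in\J}\phi_J\colon \phi_J\in L^2(\F_J),\ \|\phi_J\|_2\le1\Big\},\qquad
\nu_p(g)=\sum_{\J\in\cP_d}p^{\#\J/2}\|g\|_\J .
\]
\end{defi}

We need a theorem of Lata{\l}a. It is stated in \cite{La} for finite matrices and extends by approximation.

\begin{lemma}[{\cite[Theorem 1]{La}}]\label{lem:La}
Let $W_1,\ldots,W_c$ be independent isonormal processes on separable Hilbert spaces $E_1,\ldots,E_c$, and let $F\in E_1\otimes\dots\otimes E_c$. For $p\ge2$ the norm $\|(W_1\otimes\dots\otimes W_c)F\|_p$ is comparable, up to factors depending only on $c$, with
\[
\sum_{\mathcal I\in\cP_c}p^{\#\mathcal I/2}\sup\Big\{\Big\langle F,\bigotimes_{I\in\mathcal I}x_I\Big\rangle\colon x_I\in\bigotimes_{i\in I}E_i,\ \|x_I\|\le1\Big\}.
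\]
\end{lemma}

\begin{lemma}\label{lem:chaos}
For $g\in L_0^2([d])$, $p\ge2$ and any finite family $\cE$ of $d$-element sets,
\[
\|\Gamma S_\cE(g)\|_p\le L_d\sqrt{\#\cE}\,\nu_p(g),\qquad
\p\big(|\Gamma g|\ge\nu_p(g)/L_d\big)\ge e^{-L_dp}.
\]
\end{lemma}

\begin{proof}
If $\pi$ refines $\J$, let $\|g\|_{\pi,\J}$ be the supremum in Definition \ref{def:norm} restricted to $\phi_J\in\bigotimes_{B\in\pi,B\subseteq J}H_B$. Expanding arbitrary $\phi_J$ into Hoeffding components, we see that
\begin{equation}\label{eq:refine}
\max_\pi\|g\|_{\pi,\J}\le\|g\|_\J\le\sum_\pi\|g\|_{\pi,\J},
\end{equation}
where $\pi$ runs over the refinements of $\J$.

Colour the integers at random with colours $1,\ldots,d$. Let $\cE'$ consist of those $e\in\cE$ whose $j$-th smallest point has colour $j$ for every $j$. Then $S_\cE(g)$ is $d^d$ times the average of $S_{\cE'}(g)$. For a fixed colouring, $\Gamma S_{\cE'}(g_\pi)$ is a chaos as in Lemma \ref{lem:La}, with one Gaussian factor for each block of $\pi$ and with $F=\Ind{\cE'}\otimes g_\pi$. A test vector for a block $J$ of a coarser partition $\J$ is a family $(\phi_{J,\ii_J})_{\ii_J}$ with $\sum_{\ii_J}\|\phi_{J,\ii_J}\|_2^2\le1$, where $\ii_J=(i_v)_{v\in J}$. By the Schwarz inequality, the value of $F$ on such vectors is at most
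\[
\|g\|_{\pi,\J}\sum_{\ii\in\cE'}\prod_{J\in\J}\|\phi_{J,\ii_J}\|_2\le\sqrt{\#\cE}\,\|g\|_\J .
\]
This gives the first assertion.

Since $\Gamma g_\pi$ is the conditional expectation of $\Gamma g$ given $(W_B)_{B\in\pi}$, Lemma \ref{lem:La} and (\ref{eq:refine}) show that $\|\Gamma g\|_p\ge\nu_p(g)/L_d$. Also $\|\Gamma g\|_{2p}\le L_d\nu_p(g)$ by the first assertion. The second one now follows from the Paley--Zygmund inequality for $|\Gamma g|^p$.
\end{proof}

We will also use the limit of the Gaussian model. Let $\Sigma_b=\{0<t_1<\dots<t_b<1\}$, and let $\mathbb W$ be an isonormal process on
\[
\mathfrak H=\bigoplus_{b=1}^dL^2(\Sigma_b;H_{[b]}).
\]
Let $I_c$ be the multiple Wiener--It\^o integral on $\mathfrak H^{\otimes c}$ (see \cite{Ja}), so that $I_c(x_1\otimes\dots\otimes x_c)=\prod_i\mathbb W(x_i)$ for orthogonal $x_i$. Take $\alpha\in L^2(\Sigma_d)$, $g\in L_0^2([d])$ and $\pi\in\cP_d$. Extend $\alpha$ by zero to a function of $(t_B)_{B\in\pi}\in\prod_B\Sigma_{\#B}$, and identify $H_B$ with $H_{[\#B]}$ by the increasing bijection. Then $\alpha\otimes g_\pi$ becomes an element of $\mathfrak H^{\otimes\#\pi}$, and we put
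\[
G(\alpha,g)=\sum_{\pi\in\cP_d}I_{\#\pi}(\alpha\otimes g_\pi),\qquad G(g)=G(1,g).
\]
Clearly $\|G(\alpha,g)\|_2\le L_d\|\alpha\|_2\|g\|_2$.

\begin{lemma}\label{lem:G}
For every $j\ge d$, the variables $j^{-d/2}\Gamma S_j(g)$ and $G(g)$ can be coupled so that their distance in $L^2$ is at most $L_d\|g\|_2/\sqrt j$.
\end{lemma}

\begin{proof}
For $B\subseteq[j]$ let $C_B=\prod_{v\in B}((v-1)/j,v/j)$. We may take $W_B(h)=j^{\#B/2}\mathbb W(\Ind{C_B}\otimes h)$ for $\#B\le d$. Then $j^{-d/2}\Gamma S_j(g)=G(\alpha,g)$, where $\alpha$ is the indicator of the union of the $C_V$ with $\#V=d$. The rest of $\Sigma_d$ has measure at most $L_d/j$.
\end{proof}

\section{Conditions for the LIL}\label{sec:lil}

From now on $r\ge1$ is a fixed real number and
\[
a_n=n^{d/2}(\llog n)^{r/2},\qquad b_k=(\llog 2^k)^{r/2}.
\]
Thus $a_{2^k}=2^{kd/2}b_k$ and $b_k\sim(\log k)^{r/2}$. Constants which may also depend on $f$ and $r$ are denoted by $K$.

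\begin{defi}
For an integrable kernel $f$, $\J\in\cP_d$ and $u>0$, let $\|f\|_{\J,u}$ be the supremum in Definition \ref{def:norm} under the additional constraints $\|\phi_J\|_\infty\le u$. Put
\[
D_r(f)=\max_{\J\in\cP_d}\ \limsup_{u\to\infty}\frac{\|f\|_{\J,u}}{(\llog u)^{(r-\#\J)/2}}.
\]
\end{defi}

These norms are modelled on those of \cite{GKLZ,AL1}. The difference is that $\phi_J$ may depend on all $\xi_A$ with $A\subseteq J$, whereas the variables meeting two blocks of $\J$ are integrated out. For $\#\J>r$, finiteness of $D_r(f)$ forces $\|f\|_{\J,u}=0$.

\begin{theorem}\label{thm:lil}
Let $f$ be an arbitrary kernel of order $d$. Then
\begin{equation}\label{eq:lil}
\limsup_{n\to\infty}\frac{|S_n(f)|}{n^{d/2}(\log\log n)^{r/2}}<\infty\quad\text{a.s.}
\end{equation}
if and only if $f$ is canonical and $D_r(f)<\infty$. In this case the upper limit is almost surely constant and lies between $D_r(f)/L_d$ and $L_dD_r(f)$.
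\end{theorem}

\paragraph{Remark} The growth condition for the one-block partition is equivalent to
\begin{equation}\label{eq:growth}
\E f^2\ind{|f|\le u}=O\big((\llog u)^{r-1}\big).
\end{equation}
To get (\ref{eq:growth}), test $f$ against $f\ind{|f|\le u}$ divided by the larger of $1$ and its $L^2$ norm. For the converse, split $f$ at the level $u^2$. Summing (\ref{eq:growth}) over the sets $\{2^j\le\llog|f|<2^{j+1}\}$, we see that $D_r(f)<\infty$ implies
\begin{equation}\label{eq:int}
\E\frac{f^2}{(\llog|f|)^r}<\infty .
\end{equation}

\paragraph{Examples} For $U$-statistics with a symmetric kernel and $r=d$, Theorem \ref{thm:lil} is the main result of \cite{AL1}. For $d=1$ it is contained in \cite{EL}. Now let $d=2$, let $f$ be canonical and put $\bar f=\E[f\,|\,\xi_{\{1\}},\xi_{\{2\}}]$. For $r=2$ the LIL holds if and only if (\ref{eq:growth}) is satisfied and $\bar f$ is the kernel of a bounded bilinear form on $L^2[0,1]$ (defined at first on bounded functions). For $1\le r<2$ the second condition becomes $\bar f=0$. In particular, the normalization $n\sqrt{\log\log n}$ requires exactly $\E f^2<\infty$ and $\bar f=0$.

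\section{Truncation}\label{sec:trunc}

In this section $f$ is canonical and satisfies (\ref{eq:int}). We show that its sums may be replaced by Gaussian ones. As in \cite{GKLZ,AL1,AL2}, the kernel is cut according to its conditional second moments. The top part is handled by a first moment and the middle part by a fourth moment. The idea of letting the width of the middle part depend on the mass it carries is taken from \cite[Section 7]{AL2}. Here we choose the width so that any polynomial bound, such as the one in Theorem \ref{thm:gauss}, becomes summable.

Let $w=f^2/(\llog|f|)^r$ and $w_I=\E[w\,|\,\F_I]$, and for $k\ge0$ put
\begin{equation}\label{eq:fk}
\Omega_k=\{w_I\le2^{k\#I}\text{ for all nonempty }I\subseteq[d]\},\qquad f_k=f\Ind{\Omega_k}.
\end{equation}
Since $\llog|f|\le K\,\llog w$, we have $f^2\le Kb_k^2w$ on $\{w\le2^{kd}\}$. Therefore, for $j\le k$ and $I\ne\emptyset$,
\begin{equation}\label{eq:light}
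\|f_j\|_2\le Kb_k,\qquad \sigma_I(f_j)^2\le Kb_k^2\,w_I\ind{w_I\le2^{j\#I}}.
\end{equation}

\begin{lemma}\label{lem:top}
There are decompositions $f-f_k=\sum_{\emptyset\ne I\subseteq[d]}f_{k,I}$ such that the numbers
\[
\eta_k=b_k^{-1}\sum_I2^{k\#I/2}\,\E\sigma_I(f_{k,I})
\]
are summable.
\end{lemma}

\begin{proof}
Take $f_{k,[d]}=f\ind{w>2^{kd}}$. Then
\[
\sum_kb_k^{-1}2^{kd/2}|f_{k,[d]}|\le K|f|\sqrt w\,(\llog w)^{-r/2}\le Kw .
\]
Divide the rest of $\Omega_k^c$ into disjoint parts, indexed by the nonempty proper subsets $I$ and contained in $\{w\le2^{kd},\,w_I>2^{k\#I}\}$. Let $f_{k,I}$ be the restrictions of $f$ to these parts. Then
\[
\sum_kb_k^{-1}2^{k\#I/2}\sigma_I(f_{k,I})\le K\sqrt{w_I}\sum_k2^{k\#I/2}\ind{w_I>2^{k\#I}}\le Kw_I .
\]
It remains to take expectations.
\end{proof}

Put $\gamma=1/(36d)$ and
\[
\beta_k=\frac1{k^2}+\eta_k+\sum_{j=1}^k2^{-\gamma(k-j)}\,\E w\Ind{\Omega_j\setminus\Omega_{j-1}} .
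\]
Then $\sum_k\beta_k<\infty$. In what follows $k$ is assumed to be large. Define
\[
\ell_k=\Big\lfloor\frac1{2\gamma}\log_2\frac1{\beta_k}\Big\rfloor,\qquad g_k=f_{k-\ell_k},\qquad h_k=\Pi g_k .
\]
We have $\ell_k=O(\log k)$, $2^{\gamma\ell_k}\le\beta_k^{-1/2}$ and $2^{-\ell_k}\le2\beta_k^{18d}$. Consequently
\begin{equation}\label{eq:mid}
\|f_k-g_k\|_2^2\le Kb_k^2\,\E w\Ind{\Omega_k\setminus\Omega_{k-\ell_k}}\le Kb_k^2\,2^{\gamma\ell_k}\beta_k\le Kb_k^2\beta_k^{1/2},
\end{equation}
and by (\ref{eq:light}),
\begin{equation}\label{eq:low}
\|h_k\|_2\le Kb_k,\qquad \Delta_{2^k}(h_k)\le Kb_k^4\,2^{-\ell_k}\le Kb_k^4\beta_k^{18d}.
\end{equation}

We call a sequence of random variables $Z_k$ \emph{negligible} if $\sum_k\p(|Z_k|>\varepsilon b_k)<\infty$ for every $\varepsilon>0$. For two sequences of finite random vectors we write $Z_k\approx Z_k'$ if each pair can be coupled so that the maximum norms of the differences form a negligible sequence. Couplings can be glued, so this relation is transitive.

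\begin{lemma}\label{lem:negl}
For arbitrary families $\cE_k$ of $d$-element subsets of $[2^k]$, the sequence
\[
2^{-kd/2}\max_{n\le2^k}\Big|\sum_{e\in\cE_k,\ e\subseteq[n]}(f-h_k)[e]\Big|
\]
is negligible.
\end{lemma}

\begin{proof}
We have $f-h_k=\sum_I\Pi f_{k,I}+\Pi(f_k-g_k)$, and each term generates a martingale. By Doob's inequality and (\ref{eq:m1}), the normalized maximum for $\Pi f_{k,I}$ exceeds $\varepsilon b_k$ with probability at most $L_d\eta_k/\varepsilon$. For the last term we use (\ref{eq:m4}), (\ref{eq:mid}), (\ref{eq:light}) and $|f_k-g_k|\le|f_k|$. They bound the corresponding probability by
\[
K\varepsilon^{-4}\Big(\beta_k+\sum_{I\ne\emptyset}2^{-k\#I}\,\E w_I^2\ind{w_I\le2^{k\#I}}\Big).
\]
This is summable, because $\sum_k2^{-k\#I}w_I^2\ind{w_I\le2^{k\#I}}\le2w_I$.
\end{proof}

Let $m_k$ be the power of two with $1/\beta_k\le m_k<2/\beta_k$. Then $m_k\to\infty$ and $m_k<2k^2$, so $N_k=2^k/m_k$ is an integer.

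\begin{lemma}\label{lem:comp}
For every dyadic rational $\theta\in(0,1]$,
\begin{align}
\big(2^{-kd/2}S_n(f)\big)_{n\le2^k}&\approx\big(m_k^{-d/2}\,\Gamma S_{\lfloor n/N_k\rfloor}(h_k)\big)_{n\le2^k},\label{eq:c1}\\
(\theta2^k)^{-d/2}S_{\theta2^k}(f)&\approx G(\Pi f_k),\label{eq:c2}\\
T_{2^{k-d}}(f)&\approx\Gamma h_k.\label{eq:c3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:negl} we may replace $f$ by $h_k$ on the left-hand sides. Write $m=m_k$ and $N=N_k$, and divide $[2^k]$ into the intervals $Q_1,\ldots,Q_m$.

At most $2^{kd}/m$ sets have their largest point in a given $Q_v$. Hence Doob's inequality, (\ref{eq:m4}) and (\ref{eq:low}) give
\[
\p\Big(\max_{n\le2^k}|S_n(h_k)-S_{N\lfloor n/N\rfloor}(h_k)|>\varepsilon a_{2^k}\Big)
\le K\varepsilon^{-4}m\big(m^{-2}+m^{-1}\beta_k^{18d}\big)\le K\varepsilon^{-4}\beta_k .
\]
At most $2^{kd}/m$ sets meet some $Q_v$ twice. By Doob's inequality and (\ref{eq:m2}), their contribution to one of the partial sums exceeds $\varepsilon a_{2^k}$ with probability at most $K\varepsilon^{-2}\beta_k$. After these two reductions the left-hand side of (\ref{eq:c1}) becomes
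\[
m^{-d/2}\sum_{V\subseteq[\lfloor n/N\rfloor],\ \#V=d}T_N(h_k[V]).
\]
Apply Theorem \ref{thm:gauss} to $h_k/(Kb_k)$ with $\delta=m^{-d}$, and note that $\Delta_N\le m^d\Delta_{2^k}$. The last sum is then within $Kb_km^{-d/2}=o(b_k)$ of the right-hand side of (\ref{eq:c1}), uniformly in $n$, outside an event of probability at most
\[
Km^{3d+1}m^{3d}m^{d/2}\beta_k^{9d}\le K\beta_k .
\]
This proves (\ref{eq:c1}).

For large $k$ the number $j=\theta m_k$ is an integer, and (\ref{eq:c1}) replaces the left-hand side of (\ref{eq:c2}) by $j^{-d/2}\Gamma S_j(h_k)$. By Lemma \ref{lem:G} and the Chebyshev inequality this may in turn be replaced by $G(h_k)$. Hypercontractivity and (\ref{eq:mid}) give $\E G(\Pi f_k-h_k)^4\le Kb_k^4\beta_k$, so (\ref{eq:c2}) holds. Finally, (\ref{eq:c3}) follows from (\ref{eq:low}) and Theorem \ref{thm:gauss} with $m=d$ and $\delta=\beta_k$.
\end{proof}

\section{Necessity}

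For a kernel $Y\ge0$ let $M_k(Y)$ be the average of $Y[\ii]$ over all $\ii$ with $i_j\in\{j,j+d,\ldots,j+(2^k-1)d\}$ for $j\in[d]$. Any other $d$ disjoint sets of size $2^k$ give an average with the same law. For $U$-statistics the next lemma is proved in \cite[Section 6]{AL2} by an analysis of sections. We use instead the stopping time behind the reverse maximal inequality of Stein \cite{St} and Gundy \cite{Gu}.

\begin{lemma}\label{lem:int}
If $\sum_k\p(M_k(f^2)>C_1b_k^2)<\infty$ for some $C_1>0$, then (\ref{eq:int}) holds.
\end{lemma}

\begin{proof}
Let $Y\ge0$ be a bounded kernel. Then $M_0(Y)=Y$, $M_k(Y)\le2^dM_{k+1}(Y)$ and $\mathrm{Var}\,M_k(Y)\le d2^{-k}\E Y^2$. In particular $M_k(Y)\to\E Y$ a.s. Permuting the first $2^k$ points of each residue class modulo $d$ shows that $M_k(Y)$ is the conditional expectation of $Y$ given $(M_j(Y))_{j\ge k}$. Let $\lambda>\E Y$, and let $\tau$ be the last $k$ with $M_k(Y)>\lambda$, if there is one. On $\{\tau=k\}$ we have $M_k(Y)\le2^d\lambda$, so
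\begin{equation}\label{eq:rev}
\E Y\ind{Y>\lambda}\le\sum_k\E Y\ind{\tau=k}=\sum_k\E M_k(Y)\ind{\tau=k}\le2^d\lambda\sum_k\p(M_k(Y)>\lambda).
\end{equation}

Put $q_k=\p(M_k(f^2)>C_1b_k^2)$, $Y_n=f^2\ind{2^n<f^2\le2^{2n}}$ and $\lambda_n=C_1b_{5n}^2+2$. By the Chebyshev inequality,
\[
\p(|M_k(Y_n)-\E Y_n|>1)\le d\,2^{4n-k}.
\]
Take $k=5n$. Since $q_{5n}\to0$, we get $\E Y_n\le\lambda_n-1$ for large $n$. Also $\lambda_n<2^n$ for large $n$, so $Y_n=Y_n\ind{Y_n>\lambda_n}$.

We apply (\ref{eq:rev}) to $Y_n$ and $\lambda_n$. For $k\le n/(2d)$ the $k$-th probability is at most $2^{kd}\p(Y_n\ne0)\le2^{kd-n}\lambda_n$. For $k\le5n$ it is at most $q_k$, and for $k>5n$ it is at most $d\,2^{4n-k}$. Hence
\[
\frac{\E Y_n}{\lambda_n}\le L_d\Big(\lambda_n2^{-n/2}+\sum_{n/(2d)<k\le5n}q_k+2^{-n}\Big).
\]
The right-hand side is summable as $n$ runs over the powers of two. Since $\lambda_n$ is at most a constant multiple of $(\llog|f|)^r$ on $\{Y_n\ne0\}$, this gives (\ref{eq:int}).
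\end{proof}

\begin{proof}[Proof of necessity]
Assume (\ref{eq:lil}), and let $C>0$ be any number with
\[
\p\big(\limsup_n|S_n|/a_n\ge C\big)<4^{-d}.
\]
We show that $f$ is canonical and $D_r(f)\le L_dC$. This also gives the lower bound in Theorem \ref{thm:lil}, because the upper limit is then constant by Theorem \ref{thm:set} below.

Let $\epsilon_i$ be independent Rademacher variables, independent of the $\xi_A$, and let $\epsilon_e=\prod_{i\in e}\epsilon_i$. We use polarization, as in \cite{GZ}. If $A_1,\ldots,A_d$ are disjoint finite sets, the sum of $f[e]$ over the sets $e$ with one point in each $A_j$ equals
\[
\sum_{J\subseteq[d]}(-1)^{d-\#J}S\Big(\bigcup_{j\in J}A_j\Big).
\]
Splitting each $A_j$ according to the signs, we see that the corresponding sum of $\epsilon_ef[e]$ is a signed sum of $4^d$ terms $S(A)$, with the sets $A$ determined by the signs.

\paragraph{Step 1. Integrability.} For $k\ge d$ choose intervals $A_1^k<\dots<A_d^k$ of length $2^{k-d}$ in $(2^{k-1},2^k]$, and let $A_j=\bigcup_kA_j^k$. Let $Z_k$ be the sum of $\epsilon_ef[e]$ over the sets $e\subseteq[2^k]$ with one point in each $A_j$. Let $Z_k'$ be the same sum over the sets with one point in each $A_j^k$.

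The variable $Z_k$ is a signed sum of $4^d$ terms $S(A\cap[2^k])$, where the sets $A$ depend on the signs but not on $k$. For any fixed infinite $A$, the array restricted to $A$ has the law of the whole array. Thus $\limsup_k|S(A\cap[2^k])|/a_{2^k}\ge C$ has probability less than $4^{-d}$. So with positive probability, $|Z_k|\le4^dCa_{2^k}$ for all large $k$.

For $\tau\in\{-1,1\}^d$ let $Z_k^\tau$ be obtained from $Z_k$ by multiplying the signs on each $A_j^k$ by $\tau_j$. Then $Z_k'=2^{-d}\sum_\tau\tau_1\cdots\tau_dZ_k^\tau$. Let $\mathcal B_k$ be generated by $\F_{[2^k]}$ and $(\epsilon_i)_{i\le2^k}$. The variables $Z_k^\tau$ have the same conditional law given $\mathcal B_{k-1}$, and $Z_k'$ is independent of $\mathcal B_{k-1}$. Hence
\[
\p(|Z_k'|>t)\le2^d\,\p(|Z_k|>t\,|\,\mathcal B_{k-1}),
\]
and L\'evy's conditional Borel--Cantelli lemma yields
\begin{equation}\label{eq:series}
\sum_k\p(|Z_k'|>4^dCa_{2^k})<\infty .
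\end{equation}
By the Paley--Zygmund inequality, given the $\xi_A$, the variable $(Z_k')^2$ is at least half the sum of the squares of its terms with probability at least $1/L_d$. So the hypothesis of Lemma \ref{lem:int} is satisfied and (\ref{eq:int}) holds. In particular $f$ is integrable.

\paragraph{Step 2. Degeneracy.} Fix $j\in[d]$. Consider the sum of $f[\ii]\prod_{v\ne j}\epsilon_{i_v}$ over $\ii\in Q_1\times\dots\times Q_d$, where the $Q_v$ have length $N$. By polarization and (\ref{eq:lil}), this sum divided by $a_N$ is bounded in probability as $N\to\infty$. Using the Paley--Zygmund inequality again and $a_N^2=o(N^{d+1})$, we get
\[
\frac1{N^{d-1}}\sum_{(i_v)_{v\ne j}}\Big(\frac1N\sum_{i_j\in Q_j}f[\ii]\Big)^2\longrightarrow0\quad\text{in probability}.
\]
The squares are identically distributed. Truncating them at $1$ and taking expectations, we find that a single inner average tends to $0$ in probability. By the conditional law of large numbers it converges in law to $\E^{\{j\}}f$. Thus $f$ is canonical.

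\paragraph{Step 3. Growth of the norms.} Encode each pair $(\xi_{\{i\}},\epsilon_i)$ by one uniform variable. Then $\epsilon_1\cdots\epsilon_df$ is a canonical kernel which satisfies (\ref{eq:int}), and its norms $\|\cdot\|_{\J,u}$ are not smaller than those of $f$. For the rest of the proof we call this kernel $f$ and apply Section \ref{sec:trunc} to it. Since $Z_k'$ has the law of $2^{(k-d)d/2}T_{2^{k-d}}(f)$, we obtain from (\ref{eq:series}) and (\ref{eq:c3}) that
\[
\sum_k\p(|\Gamma h_k|>L_dCb_k)<\infty .
\]
Let $u$ be large and $n=\lceil4d\log_2u\rceil$. As $\sum_{k=n}^{2n}1/k\ge\log2$, for some $k\in[n,2n]$ the $k$-th term of this series is smaller than $1/k$. Lemma \ref{lem:chaos} with $p=(\log k)/L_d$ then gives
\[
\|h_k\|_\J\le L_dCb_k(\log k)^{-\#\J/2}.
\]
By Lemma \ref{lem:top}, $\|f-h_k\|_1\le2^d\|f-g_k\|_1\le Kb_k2^{-(k-\ell_k)/2}\le2^{-k/3}$. Therefore
\[
\|f\|_{\J,u}\le\|h_k\|_\J+u^d2^{-k/3}\le L_dCb_k(\log k)^{-\#\J/2}+u^{-d/3}.
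\]
Since $\log k\sim\llog u$, we conclude that $D_r(f)\le L_dC$.
\end{proof}

\section{Sufficiency}

Let $f$ be canonical with $D_r(f)<\infty$. By the remark after Theorem \ref{thm:lil}, the results of Section \ref{sec:trunc} apply. We first compare the norms of $h_k$ with those of $f$, by truncating the test functions as in \cite{AL1,AL2}.

\begin{lemma}\label{lem:norms}
For every $\J\in\cP_d$ we have $\|h_k\|_\J\le\|f\|_{\J,2^{kd}}+Kb_k\beta_k^{1/4}$.
\end{lemma}

\begin{proof}
The projection $\Pi$ is self-adjoint and acts on a product $\prod_J\phi_J$ factor by factor, so $\|h_k\|_\J\le\|g_k\|_\J$. Take test functions $\phi_J$ as in Definition \ref{def:norm}. Let $\tilde\phi_J$ be the restriction of $\phi_J$ to the event
\[
\{\sigma_I(\phi_J)\le2^{k\#I/2}\text{ for all nonempty }I\subseteq J\},
\]
and put $\phi=\prod_J\phi_J$ and $\tilde\phi=\prod_J\tilde\phi_J$. By independence, $\sigma_I(\phi)=\prod_J\sigma_{I\cap J}(\phi_J)$, and likewise for $\tilde\phi$. Hence $\sigma_I(\tilde\phi)\le2^{k\#I/2}$ for all $I\subseteq[d]$. Moreover $\|\tilde\phi_J\|_\infty\le2^{kd}$. We write
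\[
\E g_k\phi=\E f\tilde\phi-\E(f-f_k)\tilde\phi-\E(f_k-g_k)\tilde\phi+\E g_k(\phi-\tilde\phi).
\]
The first term is at most $\|f\|_{\J,2^{kd}}$. By the conditional Schwarz inequality, the second is bounded in absolute value by $\sum_I\E\sigma_I(f_{k,I})\sigma_I(\tilde\phi)\le b_k\eta_k\le b_k\beta_k$. By (\ref{eq:mid}) the third is bounded by $Kb_k\beta_k^{1/4}$. For the fourth, (\ref{eq:light}) gives $\sigma_I(g_k)\le Kb_k2^{(k-\ell_k)\#I/2}$, and so
\[
\E|g_k(\phi-\tilde\phi)|\le\sum_{J\in\J}\ \sum_{\emptyset\ne I\subseteq J}\E\,\sigma_I(g_k)\sigma_I(\phi_J)\ind{\sigma_I(\phi_J)>2^{k\#I/2}}\le Kb_k2^{-\ell_k/2}.
\]
This is at most $Kb_k\beta_k$.
\end{proof}

\begin{proof}[Proof of sufficiency]
Fix $D>D_r(f)$. We prove a little more than is needed here, namely that for all dyadic rationals $0\le\theta'<\theta\le1$,
\begin{equation}\label{eq:incr}
\sum_k\p\Big(\max_{\theta'2^k\le n\le\theta2^k}|S_n-S_{\theta'2^k}|>L_dD\sqrt{\theta-\theta'}\,a_{2^k}\Big)<\infty .
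\end{equation}
Let $p_k=\log(1/\beta_k)$. Then $2\le p_k\le2\log k$ and $p_k^{d/2}\beta_k^{1/4}\to0$. So Lemma \ref{lem:norms} gives $\nu_{p_k}(h_k)\le L_dDb_k$ for large $k$.

The sequence $\Gamma S_j(h_k)$ is a martingale in $j$. Its increment from $\theta'm_k$ to $\theta m_k$ involves at most $(\theta-\theta')m_k^d$ sets. By Lemma \ref{lem:chaos} and Doob's inequality with exponent $p_k$,
\[
\p\Big(\max_{\theta'm_k\le j\le\theta m_k}|\Gamma S_j(h_k)-\Gamma S_{\theta'm_k}(h_k)|>L_dD\sqrt{\theta-\theta'}\,m_k^{d/2}b_k\Big)\le e^{-p_k}=\beta_k .
\]
Together with (\ref{eq:c1}) this proves (\ref{eq:incr}). Take $\theta'=0$ and $\theta=1$. Since $a_{2^k}/a_{2^{k-1}}\to2^{d/2}$, the Borel--Cantelli lemma gives $\limsup_n|S_n|/a_n\le L_dD$ a.s.
\end{proof}

\section{The limit set}

For a canonical kernel $f$ with $D_r(f)<\infty$, and with $f_k$ as in (\ref{eq:fk}), put
\[
\Lambda_r(f)=\inf\Big\{t\in\R\colon\sum_k\p\big(G(\Pi f_k)>tb_k\big)<\infty\Big\}.
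\]

\begin{theorem}\label{thm:set}
If $f$ is canonical and $D_r(f)<\infty$, then almost surely the set of limit points of $S_n/a_n$ is $[-\Lambda_r(-f),\Lambda_r(f)]$.
\end{theorem}

\begin{proof}
Fix an integer $q\ge1$, and divide $[2^{k-1},2^k]$ into closed intervals of length $2^{k-q}$. By (\ref{eq:incr}), almost surely for large $k$ the sequence $S_n/a_n$ is bounded by $K$, and its oscillation on each of these intervals is at most $K2^{-q/2}$, with $K$ independent of $q$. In particular its consecutive differences tend to zero, so the limit set is a compact interval. By symmetry it is enough to identify the upper limit.

If $t>\Lambda_r(f)$, then (\ref{eq:c2}) shows that $\limsup_kS_{\theta2^k}/a_{\theta2^k}\le t$ a.s.\ for each dyadic $\theta\in(0,1]$. Hence $\limsup_nS_n/a_n\le t+K2^{-q/2}$.

Now let $t<\Lambda_r(f)$, $\theta=1-2^{-q}$ and $V_k=[2^k]\setminus[2^{k-q}]$. The sum $S(V_k)$ has the law of $S_{\theta2^k}$, so by (\ref{eq:c2}),
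\[
\sum_k\p\big(S(V_k)>t\theta^{d/2}a_{2^k}\big)=\infty .
\]
The series diverges along some residue class of $k$ modulo $q$. Along this class the events are independent, so infinitely many of them occur a.s. Let $f^\leftarrow=f[\ii]$ with $i_j=d+1-j$. This kernel is canonical and $D_r(f^\leftarrow)=D_r(f)$. Reversing the order of $[2^k]$ shows that $S_{2^k}-S(V_k)$ has the law of $S_{2^k}(f^\leftarrow)-S_{\theta2^k}(f^\leftarrow)$. By (\ref{eq:incr}) for $f^\leftarrow$ we get $\limsup_nS_n/a_n\ge t\theta^{d/2}-K2^{-q/2}$ a.s. It remains to let $q\to\infty$.
\end{proof}

Under a second moment the series test can be solved explicitly.

\begin{theorem}\label{thm:L2}
Let $0\ne f\in L_0^2([d])$, and let $c$ be the largest number of blocks of a partition $\pi$ with $f_\pi\ne0$. For $\phi=(\phi_1,\ldots,\phi_d)\in\mathfrak H$ put
\[
P_f(\phi)=\sum_{\pi\in\cP_d,\ \#\pi=c}\ \int_{\Sigma_d}\E\Big(f\prod_{B\in\pi}\phi_{\#B}(t_B)[B]\Big)\,dt .
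\]
Then almost surely the sequence $S_n/(n^{d/2}(2\llog n)^{c/2})$ is bounded, and its limit set is $\{P_f(\phi)\colon\|\phi\|\le1\}$. This is a compact interval of positive length.
\end{theorem}

\begin{proof}
We have $P_f(\phi)=\langle F,\phi^{\otimes c}\rangle$ with $F=\sum_{\#\pi=c}1\otimes f_\pi\in\mathfrak H^{\otimes c}$. This function is weakly continuous on the unit ball, so its range there is a compact interval containing $0$. By Lemma \ref{lem:G}, $\E I_c(F)^2=\sum_{\#\pi=c}\|f_\pi\|_2^2/d!>0$. Thus the symmetrization of $F$ is not zero, and the interval has positive length.

Take $r=c$. Suppose that $g\in L_0^2([d])$ and that $g_\pi=0$ whenever $\#\pi>c$. Then $\|g\|_\J=0$ for $\#\J>c$ by (\ref{eq:refine}), and hence $D_c(g)\le\|g\|_2$. Theorem \ref{thm:lil} gives
\begin{equation}\label{eq:L2}
\limsup_n|S_n(g)|/a_n\le L_d\|g\|_2\quad\text{a.s.}
\end{equation}
Also $|P_g(\phi)|\le L_d\|g\|_2$ on the unit ball, where $P_g$ is defined with the same $c$. By approximation and Theorem \ref{thm:set}, it is therefore enough to show that $\Lambda_c(g)=2^{c/2}\max_{\|\phi\|\le1}P_g(\phi)$ when $g$ is in addition simple. For such $g$ the truncation (\ref{eq:fk}) has no effect for large $k$, so the series test involves the single variable $G(g)$.

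A fixed Gaussian polynomial of degree less than $c$ is negligible. We may thus replace $G(g)$ by $I_c(F)$, where $F$ is now formed from $g$. Approximate $F$ by $F'\in E^{\otimes c}$, with $E\subset\mathfrak H$ of finite dimension. By hypercontractivity,
\[
\p\big(|I_c(F-F')|>L_d\|F-F'\|\,b_k\big)\le k^{-2}
\]
for large $k$, so it suffices to treat $F'$. Up to terms of lower degree, $I_c(F')=\langle F',Z^{\otimes c}\rangle$, where $Z$ is a standard Gaussian vector in $E$. For an open set $O\subseteq E$, the series $\sum_k\p(Z/\sqrt{2\llog2^k}\in O)$ diverges if $O$ meets the unit ball, and converges if $O$ is at a positive distance from it. This gives the required value of $\Lambda_c(g)$.
\end{proof}

We can now treat an arbitrary square integrable exchangeable array.

\begin{theorem}\label{thm:all}
Let $f$ be a nonconstant, symmetric, square integrable kernel of order $d$, and let $U_n=S_n/\binom nd$. Let $v$ be the least integer for which $\E[f\,|\,\F_{[v]}]$ is not constant. Let $c$ be the largest number of blocks of a partition $\J\in\cP_v$ for which $\E[f\,|\,\F_J,\,J\in\J]$ is not constant. Then almost surely the sequence
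\[
\frac{n^{v/2}\,(U_n-\E f)}{(2\llog n)^{c/2}}
\]
is bounded, and its limit set is the compact interval of positive length
\[
\bigg\{\binom dv\sum_{\pi\in\cP_v,\ \#\pi=c}\E\Big((f-\E f)\prod_{B\in\pi}\psi_{\#B}[B]\Big)\colon\ \psi_b\in L^2(\F_{[b]}),\ \sum_{b=1}^v\frac{\|\psi_b\|_2^2}{b!}\le1\bigg\}.
\]
\end{theorem}

\begin{proof}
Let $f^{(j)}=\Pi\,\E[f\,|\,\F_{[j]}]$, which is a symmetric canonical kernel of order $j$. By symmetry,
\[
U_n-\E f=\sum_{j=v}^d\binom dj\binom nj^{-1}S_n(f^{(j)}).
\]
By (\ref{eq:L2}), used with order $j$ and $r=j$, the terms with $j>v$ are $o(n^{-v/2})$ a.s. Put $g=f^{(v)}=\E[f\,|\,\F_{[v]}]-\E f$. Then $\E[g\,|\,\F_J,\,J\in\J]$ is the sum of the $g_\pi$ over the refinements $\pi$ of $\J$. So $c$ is the number associated with $g$ in Theorem \ref{thm:L2}, and the limit set is the range of $\binom dv\,v!\,P_g$ on the unit ball.

Extend each $\phi_b$ to $[0,1]^b$ by sorting its arguments. Since $g$ is symmetric, the sum over $\pi$ of the integrands in $P_g(\phi)$ is then a symmetric function on $[0,1]^v$. Integrating over the whole cube gives
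\[
v!\,P_g(\phi)=\sum_{\#\pi=c}\E\Big(g\prod_{B\in\pi}\psi_{\#B}[B]\Big),\qquad\psi_b=\int_{[0,1]^b}\phi_b(t)\,dt .
\]
We have $\|\psi_b\|_2^2/b!\le\int_{\Sigma_b}\|\phi_b(t)\|_2^2\,dt$, with equality when $\phi_b$ is constant. This yields the stated set, with the extra requirement $\psi_b\in H_{[b]}$. The requirement can be dropped. Indeed, any other Hoeffding component of some $\psi_b$ produces a hypergraph which either fails to cover $[v]$ or has more than $c$ components, and such a term is orthogonal to $g$.
\end{proof}

\paragraph{Examples} Theorem \ref{thm:all} applies to the number of copies, induced or not, of any fixed graph in the random graph sampled from any graphon $\omega$, unless this number is deterministic. In particular it covers the regular graphons and the higher degeneracies found in \cite{BCJ}. The number of edges $e_n$, for which $f=\ind{\xi_{\{1,2\}}\le\omega(\xi_{\{1\}},\xi_{\{2\}})}$, already shows three regimes. Let $p=\iint\omega\in(0,1)$.
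\begin{itemize}
\item If the degree function of $\omega$ is not constant, then $v=c=1$ and the normalization is $n^{3/2}(\llog n)^{1/2}$, as in \cite{SH,DDG}.
\item If the degree function is constant but $\omega$ is not, then $v=c=2$. The limit set of $(e_n-\E e_n)/(n\,\llog n)$ is the smallest interval containing the spectrum of the integral operator with kernel $\omega-p$.
\item If $\omega\equiv p$, then $v=2$ and $c=1$, and we recover the classical normalization $n(\llog n)^{1/2}$.
\end{itemize}
For a last example, give the edges of the complete graph i.i.d.\ centred weights with finite nonzero variance. Fix a graph with $v$ vertices, none of them isolated, and $c$ connected components, and sum the products of the weights over its copies in $[n]$. The almost sure fluctuations of this sum have exact order $n^{v/2}(\llog n)^{c/2}$.

\end{document}
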